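\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{qst*}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\VP}{\mathrm{VP}_{\mathrm{ws}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\emptyset}{\varnothing}

\title{\textbf{Limits of determinants with exponential order of approximation}}
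\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Every form $f$ in the orbit closure of the $n\times n$ determinant satisfies
$\det A=\e^q(f+O(\e))$ for some $n\times n$ matrix $A$ of linear forms with
coefficients in $\C[[\e]]$. B\"urgisser, Landsberg, Manivel and Weyman asked
whether $q$ can always be chosen polynomially bounded in $n$. We show that it
cannot: for all $k\ge1$ and $n\ge 6000k$ we construct a form for which the
least such $q$ is exactly $2^k$. The proof identifies this number with the order
of an obstruction to deforming a linear system of matrices of corank one.
\end{abstract}

\section{Introduction}

Given a positive integer $n$, let $\Omega_n$ be the closure of the
$GL_{n^2}(\C)$-orbit of the determinant in the space of forms of degree $n$ in
$n^2$ variables. We study the curves along which a point of $\Omega_n$ can be
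reached from the orbit. A form $f$ belongs to $\Omega_n$ if and only if
\begin{equation}\label{eq:order}
\det A=\e^q\,(f+O(\e))
\end{equation}
for some $q\ge0$ and some $n\times n$ matrix $A$ of linear forms with
coefficients in $\C[[\e]]$. The least such $q$ is the \emph{order of
approximation} $\ord(f)$. One may also require the entries of $A$ to be linearly
independent over $\C((\e))$. This does not change $\ord(f)$, since it can be
achieved by a perturbation of arbitrarily high order.

The variety $\Omega_n$ is central to the geometric complexity theory of Mulmuley
and Sohoni \cite{MS}. In their account of that program, B\"urgisser, Landsberg,
Manivel and Weyman raised the following problem.

\begin{qst*}[{\cite[Question 9.4.2]{BLMW}}]
Is $\ord(f)$ bounded by a polynomial in $n$, uniformly for $f\in\Omega_n$?
\end{qst*}

They showed that a positive answer would imply $\VP=\overline{\VP}$, that is,
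limits of determinants of polynomial size would themselves be determinants of
polynomial size. Mulmuley's conjecture that these classes differ therefore
predicts a negative answer; see \cite[\S11]{Mul} and \cite{GMQ}. The general
upper bounds on orders of approximation are exponential. They are due to
Lehmkuhl and Lickteig \cite{LL} for tensors and to B\"urgisser \cite{Bur} for
circuits, and are surveyed in \cite{DL}. Polynomial bounds for certain classes of
tensors were recently obtained in \cite{GKO}. Components of the boundary of the
determinant orbit have been described by Landsberg, Manivel and Ressayre
\cite{LMR}, by H\"uttenhain and Lairez \cite{HL} and by Sheshadri \cite{She}.
The forms defining these components all have order at most $n$. As far as we
know, no superpolynomial lower bound for $\ord(f)$ has been available.

In this paper we answer the question in the negative.

\begin{thm}\label{main}
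Let $k\ge1$ and $n\ge6000k$. There is a form $f\in\Omega_n$ with $\ord(f)=2^k$.
Moreover, if $A$ is an $n\times n$ matrix of linear forms over $\C[[\e]]$ and
\[
\det A=\e^q\,(f+O(\e^e)),\qquad e\ge1,
\]
then $q\ge 2^ke$.
\end{thm}

Thus the maximum of $\ord$ on $\Omega_n$ is at least
$2^{\lfloor n/6000\rfloor}$ for $n\ge6000$. We have not tried to optimize the
constant. The second assertion is insensitive to reparametrizations of the curve,
and it determines the size of the numbers needed to approximate $f$.

\begin{cor}\label{size}
Let $f$ be the form of Theorem \ref{main}, and fix norms on the spaces of forms
and of $n\times n$ complex matrices of linear forms. There are $c_1,c_2>0$ such
that, for all sufficiently small $\delta>0$,
\[
c_1\,\delta^{-2^k/n}\ \le\ \min\{\|A\| : \|\det A-f\|\le\delta\}\ \le\
c_2\,\delta^{-2^k/n}.
\]
\end{cor}

These results rule out the route to $\VP=\overline{\VP}$ proposed in
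\cite{BLMW}. They do not separate the two classes; see Remark \ref{scope}.

The paper is organized as follows. In Section \ref{sec:prelim} we introduce
pairs $(\sigma,M)$, where $M$ is a rectangular matrix of linear forms and the
vector of forms $\sigma$ spans its left kernel. We define the obstructions to
deforming the equation $\sigma M=0$.

In Section \ref{sec:ss} we complete $M$ to a square matrix $A_0$ by adding zero
columns and rows of new variables. This matrix is singular but semistable, and
semistability lets us control the order under changes of basis with poles.

In Section \ref{sec:limits} we attach a form $f\in\Omega_n$ to an obstruction.
The difficulty is to control \emph{all} the solutions of \eqref{eq:order}. We
show that, up to transposition, their cokernels specialize to one and the same
module. It follows that every approximation of $f$ produces a deformation of
$(\sigma,M)$ with the prescribed obstruction (Theorem \ref{transfer}).

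In Section \ref{sec:system} we construct a pair of size $O(k)$ whose first
obstruction appears at order $2^k$ (Theorem \ref{system}). Section
\ref{sec:end} puts the two results together.

Several ingredients come from earlier work. Boundary points are obtained from
spaces of singular matrices in \cite{LMR,HL,She}, and semistability plays a key
role in \cite{HL}. Studying determinantal representations through their
cokernels is classical \cite{Bea}. The closest argument to that of Section
\ref{sec:limits} is in \cite{She}, where the class group of the generic
determinant is used to restrict the cokernels of \emph{exact} representations of
some boundary forms. Encoding equations by incidences goes back to von Staudt and
Mn\"ev \cite{Mn}, and was applied to deformation spaces by Vakil \cite{Vak}.
Iterated powers are the usual source of exponential exponents in the effective
Nullstellensatz \cite{Kol}.

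\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
\begin{itemize}
\item $R=\C[[\e]]$, $K=\C((\e))$ and $R_q=R/(\e^q)$. For a polynomial $g$ over
$K$, $\val g$ is the least valuation of a coefficient of $g$.
\item $S=\C[x_1,\dots,x_m]$, and $S_d$ is its part of degree $d$.
\item A \emph{linear matrix} is a matrix of homogeneous linear forms. The
\emph{cokernel} of a matrix with $n$ columns is the quotient of the free module
of rank $n$ by the submodule generated by the rows.
\end{itemize}

\subsection{Basics on modules over hypersurfaces}

We use the following standard facts; see \cite{BH} for depth and reflexivity.

\begin{enumerate}
\item[(F1)] Over a normal noetherian domain $\mathcal O$, a finitely generated
torsion-free module is reflexive if and only if it satisfies Serre's condition
$(S_2)$. Reflexive modules of rank one are invertible on the regular locus, and
their isomorphism classes form the group $\Cl(\mathcal O)$. If $F$ is reflexive
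and $t$ is a prime element, then $F/tF$ is torsion-free over $\mathcal O/(t)$.
\item[(F2)] Let $A$ be an $n\times n$ linear matrix in $D$ variables over a
field, and suppose that $\det A$ defines an integral normal hypersurface. Then
$\coker A$ is a reflexive module of rank one on it, with Hilbert series
$n/(1-z)^{D-1}$. Its dual is $\coker A^T$, up to a shift of the grading.
\item[(F3)] Inverting a multiplicative set generated by prime elements does not
change the class group of a normal noetherian domain (Nagata; see
\cite[\S7]{Fos}). Neither does adjoining variables.
\item[(F4)] If $Y$ is a generic $r\times r$ matrix over a field, $r\ge2$, the
class group of the affine hypersurface $\det Y=0$ is generated by $\coker Y$
\cite[Ch.~8]{BV}. This hypersurface is integral, and its singular locus has
codimension $4$ in the space of matrices.
\end{enumerate}

\subsection{Linear systems of corank one}

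\begin{defn}
An \emph{admissible pair} of size $j\times\ell$ consists of a $j\times\ell$
linear matrix $M$ over $S$ and a row vector $\sigma\in S_d^{\,j}$, $d\ge1$, such
that:
\begin{itemize}
\item $\sigma M=0$, and the entries of $\sigma$ are linearly independent over $\C$;
\item outside a closed subset of $\C^m$ of codimension at least $4$, we have
$\sigma(x)\ne0$ and $\rk M(x)=j-1$.
\end{itemize}
\end{defn}

Note that $j\ge4$, because $\sigma$ vanishes at the origin.

A \emph{jet of length $q$} is a pair $(\sigma',M')$ with the same sizes and
degrees and with coefficients in $R_q$, which reduces to $(\sigma,M)$ modulo $\e$
and satisfies $\sigma'M'=0$. It is \emph{constant modulo $\e^e$} if it is
congruent to $(\sigma,M)$ modulo $\e^e$. It \emph{extends} if it is the reduction
of a jet of length $q+1$. Otherwise it is \emph{obstructed}.

If we lift the coefficients of a jet of length $q$ arbitrarily to $R$, the product
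becomes $\e^q(Q+O(\e))$ with $Q\in S_{d+1}^{\,\ell}$. Changing the lift changes
$Q$ by an arbitrary element of the vector space
\[
\mathcal B=\{\varphi M+\sigma\mu \ :\ \varphi\in S_d^{\,j},\ \mu\in S_1^{\,j\times\ell}\}.
\]
Hence the jet is obstructed if and only if $Q\notin\mathcal B$.

\begin{defn}\label{obstr}
An admissible pair has \emph{obstruction order} $N$ if the following hold:
\begin{enumerate}
\item[(a)] some jet of length $N$ is obstructed;
\item[(b)] whenever $1\le e\le q<Ne$, every jet of length $q$ that is constant
modulo $\e^e$ extends.
\end{enumerate}
\end{defn}

\section{Semistability and changes of basis}\label{sec:ss}

Call an $n\times n$ complex linear matrix $A_0$ \emph{semistable} if there are no
subspaces $\Theta$ of row vectors and $\Xi$ of column vectors with
$\Theta A_0\Xi=0$ and $\dim\Theta+\dim\Xi>n$. This is the Hilbert--Mumford
criterion for the action of $SL_n\times SL_n$, stated in terms of zero blocks; see
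\cite{BD}, and \cite{Com} for singular systems of skew-symmetric forms.

\begin{lem}\label{valuation}
Let $A'$ be a linear matrix over $R$ whose reduction modulo $\e$ is semistable.
If $U,V\in GL_n(K)$ and $UA'V$ has coefficients in $R$, then
$\val\det U+\val\det V\ge0$.
\end{lem}

\begin{proof}
Multiplying $A'$ by elements of $GL_n(R)$ preserves the hypothesis. By the Smith
normal form we may thus assume that $U$ and $V$ are diagonal, with entries
$\e^{a_i}$ and $\e^{b_i}$. By the Frobenius--K\"onig theorem, there is a
permutation $\pi$ such that all the entries $A'_{i\pi(i)}$ are nonzero modulo
$\e$. Then $a_i+b_{\pi(i)}\ge0$ for all $i$, and we sum these inequalities.
\end{proof}

Let $(\sigma,M)$ be an admissible pair and let $n\ge\max(\ell+4,j+2)$. Put
$r=n-j$, let $Y$ be an $r\times n$ matrix of new variables, and set
\begin{equation}\label{eq:A0}
\widehat M=(M\mid 0)\quad(\text{of size } j\times n),\qquad
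A_0=\begin{pmatrix}\widehat M\\ Y\end{pmatrix}.
\end{equation}

\begin{lem}\label{semistable}
The matrix $A_0$ is semistable.
\end{lem}

\begin{proof}
Suppose that $\Theta A_0\Xi=0$ with $\dim\Theta+\dim\Xi>n$. Since $\Xi\neq0$ and
the entries of $Y$ are new variables, $\Theta$ is contained in the space $\C^j$
of the first $j$ coordinates. The rows $\Theta\widehat M$ have rank at most
$n-\dim\Xi<\dim\Theta$ over $\C(x)$. Hence $\Theta\otimes\C(x)$ contains
$\sigma$, which spans the left kernel of $M$. The entries of $\sigma$ are
linearly independent, so $\Theta=\C^j$.

After constant column operations, $\widehat M$ therefore consists of a
$j\times(j-1)$ linear matrix and of zero columns. The locus where such a matrix
has rank less than $j-1$ contains the origin and has codimension at most $2$.
This contradicts admissibility.
\end{proof}

\section{Limits of determinants attached to an obstruction}\label{sec:limits}

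The goal of this section is the next theorem.

\begin{thm}\label{transfer}
Let $(\sigma,M)$ be an admissible pair of size $j\times\ell$ in $m$ variables,
with obstruction order $N$. For every $n\ge\max(\ell+4,j+2)$ there is a nonzero
form $f$ of degree $n$ in $m+(n-j)n$ variables such that:
\begin{enumerate}
\item $\det A_\e=\e^N(f+O(\e))$ for some $n\times n$ linear matrix $A_\e$ over
$\C[\e]$;
\item if $A$ is an $n\times n$ linear matrix over $R$ and
$\det A=\e^q(f+O(\e^e))$ with $e\ge1$, then $q\ge Ne$.
\end{enumerate}
\end{thm}

We first construct $f$, together with a module $E$ on the hypersurface $f=0$. We
then show that $E$ is the limit of the cokernel of every approximation, and we
read off a jet from the free resolution of this degeneration.

\subsection{Construction of the form}

Keep the notation \eqref{eq:A0}, and let $P=S[Y]$, a polynomial ring in
$D=m+rn$ variables. Choose an obstructed jet of length $N$ and lift it to a pair
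$(\sigma_\e,M_\e)$ over $\C[\e]$. Then
\[
\sigma_\e M_\e=\e^N(Q+O(\e)),\qquad Q\notin\mathcal B .
\]
Let $\Lambda$ be a general $j\times(n-\ell)$ linear matrix over $S$. The zero set
of $\sigma$ has codimension at least $4$ and $n-\ell\ge4$, so the zero set of
$\sigma\Lambda$ has codimension at least $4$ as well. Put
\[
\widehat Q=(Q\mid\sigma\Lambda),\qquad
\widehat M_\e=(M_\e\mid\e^N\Lambda),\qquad
A_\e=\begin{pmatrix}\widehat M_\e\\ Y\end{pmatrix},
\]
so that $\sigma_\e\widehat M_\e=\e^N(\widehat Q+O(\e))$. For $i\le j$, let
$A_0^{(i)}$ be the matrix obtained from $A_0$ by replacing its $i$-th row with
$\widehat Q$. By linearity of the determinant in the $i$-th row,
\[
(\sigma_\e)_i\det A_\e=\e^N\bigl(\det A_0^{(i)}+O(\e)\bigr).
\]
Since $\sigma_i\ne0$, we get $\det A_\e=\e^N(f+O(\e))$ for a form $f$ of degree
$n$ satisfying
\begin{equation}\label{eq:f}
\sigma_i\,f=\det A_0^{(i)}\qquad(1\le i\le j).
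\end{equation}
This proves part 1 of the theorem, apart from $f\ne0$, which we see next.

Let $E$ be the graded $P$-module with $n$ generators of degree $0$ whose relations
are the $n$ rows of $A_0$ and the row $\widehat Q$. Let $B\subset\C^m$ be the set
where $\sigma\Lambda=0$ or $\rk M<j-1$. It has codimension at least $4$.

\paragraph{Local description outside $B$.}
Take $x\notin B$ and choose $i$ with $\sigma_i(x)\ne0$. Near $x$, the $i$-th row
of $\widehat M$ is a combination of the other rows, and these are linearly
independent. The row $\widehat Q$ is independent of them, because
$\sigma\Lambda\ne0$ while the last $n-\ell$ columns of $\widehat M$ vanish. So
over a Zariski neighbourhood of $x$, column operations depending on $x$ turn the
first $j$ rows of $A_0^{(i)}$ into $(I_j\mid0)$. They turn $Y$ into a matrix
$(Y'\mid Y'')$ of fibre coordinates, with $Y''$ of size $r\times r$. Over this
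neighbourhood,
\begin{equation}\label{eq:local}
f=(\text{unit})\cdot\det Y'',\qquad E\simeq\coker Y''.
\end{equation}

\begin{prop}\label{geometry}
Let $\mathcal O_0=P/(f)$ and let $Z\subset\C^D$ be the hypersurface $f=0$.
\begin{enumerate}
\item $\mathcal O_0$ is a normal domain, and the singular locus of $Z$ has
codimension at least $3$ in $Z$.
\item $E$ is a reflexive $\mathcal O_0$-module of rank one, with Hilbert series
$n/(1-z)^{D-1}$ and free resolution
\begin{equation}\label{eq:res}
0\to P(-d-1)\xrightarrow{\ (\sigma,0,0)\ }P(-1)^n\oplus P(-d-1)
\xrightarrow{\ \binom{A_0}{\widehat Q}\ }P^n\to E\to0 .
\end{equation}
\item $\Cl(\mathcal O_0)$ is generated by $E$.
\end{enumerate}
\end{prop}

\begin{proof}
1. By \eqref{eq:local} and (F4), the part of $Z$ over $\C^m\setminus B$ is a
Zariski locally trivial bundle with integral fibre, and its singular locus has
codimension $4$ in $\C^D$. The set $B\times\C^{r\times n}$ has codimension at
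least $4$ in $\C^D$. Hence $Z$ is integral and regular in codimension $2$. Being
a hypersurface, it is normal.

2. The $(n+1)\times n$ matrix in \eqref{eq:res} has rank $n$ by \eqref{eq:f}. Its
left kernel thus has rank one. It contains $(\sigma,0,0)$, whose entries have no
common factor, so it is generated by this vector. This gives \eqref{eq:res}. The
two terms $P(-d-1)$ cancel in the Hilbert series, which is therefore as stated.

At a prime of $P$ of height at most $3$ the description \eqref{eq:local} applies,
so there $E$ is zero or a maximal Cohen--Macaulay $\mathcal O_0$-module of rank
one. At a prime of height at least $4$, the depth of $E$ is at least $2$, by
\eqref{eq:res} and the Auslander--Buchsbaum formula. So $(f)$ is the only
associated prime of $E$, and $fE=0$ because this holds at $(f)$. Moreover $E$
satisfies $(S_2)$ over $\mathcal O_0$, and we apply (F1).

3. Let $h\in S$ be irreducible. The scheme $f=h=0$ is a complete intersection of
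codimension $2$, so none of its associated points lies over $B$. Outside $B$ it
is a locally trivial bundle with integral fibre over an integral base. Hence $h$
is prime in $\mathcal O_0$. By (F3),
$\Cl(\mathcal O_0)=\Cl(\mathcal O_0\otimes_S\C(x))$. This group is generated by
$E$, by \eqref{eq:local}, (F3) and (F4).
\end{proof}

\subsection{The limit of the cokernels}

Write $P_R=P\otimes_\C R$.

\begin{prop}\label{limit}
Let $A$ be an $n\times n$ linear matrix over $P_R$ with $\det A=\e^qf_\e$ and
$f_\e\equiv f\pmod{\e^e}$, $e\ge1$. After possibly replacing $A$ with $A^T$,
there is a finitely generated graded $P_R$-module $F$, free over $R$ in each
degree, such that
\[
F\otimes_RK\simeq(\coker A)\otimes_RK,\qquad F/\e^eF\simeq E\otimes_\C R_e
\]
as graded modules.
\end{prop}

\begin{proof}
\emph{Step 1: a reflexive model.}
Let $\mathcal O=P_R/(f_\e)$. The element $\e$ is a nonzerodivisor in
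$\mathcal O$, and $\mathcal O/(\e)=\mathcal O_0$ is a normal domain. Hence
$\mathcal O$ is a normal domain at its homogeneous maximal ideal, and therefore
everywhere. By (F2), $(\coker A)\otimes K$ is reflexive of rank one over
$\mathcal O\otimes K$. Let $F$ be the double dual over $\mathcal O$ of the image
of $\mathcal O^n$ in this module. Then $F\otimes K=(\coker A)\otimes K$, and the
graded pieces of $F$ are finite free $R$-modules.

By (F1) and (F2), $\overline F=F/\e F$ is a torsion-free $\mathcal O_0$-module of
rank one with the same Hilbert series as $E$. The ring $\mathcal O$ is regular at
the smooth points of $Z$, so $F$ and $\overline F$ are invertible there.

\emph{Step 2: the class of $\overline F$.}
By Proposition \ref{geometry}, the class of $\overline F^{**}$ is $a[E]$ for some
integer $a$. Graded reflexive modules of rank one with the same class are
isomorphic up to a shift. Thus
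\[
\overline F^{**}\simeq E^{[a]}(b)
\]
for some integer $b$, where $E^{[a]}$ is the $a$-th reflexive power of $E$.

A general $\mathbb P^3\subset\mathbb P^{D-1}$ misses the singular locus of
$\mathbb P(Z)$ and cuts it in a smooth surface $\Sigma$ of degree $n$. Let $H$ be
the hyperplane class. Both $E$ and $\overline F$ restrict to line bundles $L$ on
$\Sigma$ with $\chi(L+iH)=n\binom{i+2}{2}$ for all $i$. We have
$K_\Sigma=(n-4)H$ and $\chi(\mathcal O_\Sigma)=1+\binom{n-1}{3}$. So the
Riemann--Roch theorem shows that $\eta=L-\frac{n-1}{2}H$ satisfies
\begin{equation}\label{eq:RR}
\eta\cdot H=0,\qquad \eta^2=-\frac{n(n^2-1)}{12}\ne0 .
\end{equation}
In particular $\eta$ is the orthogonal projection of $L$ to $H^\perp$. Hence
$\eta_{\overline F}=a\,\eta_E$, and \eqref{eq:RR} gives $a=\pm1$.

If $a=-1$, replace $A$ with $A^T$ and $F$ with the appropriate shift of its dual,
as (F2) allows. This dualizes $\overline F$ on the smooth locus of $Z$, so it
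changes the sign of $a$. We may therefore assume $a=1$. Comparing degrees on
$\Sigma$ then gives $b=0$. Now $\overline F\subset\overline F^{**}\simeq E$ is an
inclusion of modules with the same Hilbert series, so $\overline F\simeq E$.

\emph{Step 3: triviality modulo $\e^e$.}
Let $Z^\circ$ be the smooth locus of $Z$. Since $Z$ is affine and
Cohen--Macaulay, and $Z\setminus Z^\circ$ has codimension at least $3$, we have
$H^1(Z^\circ,\mathcal O_{Z^\circ})=0$. As $E$ is invertible on $Z^\circ$, every
extension of $E$ by $E$ over $\mathcal O_0$ splits on $Z^\circ$. All three terms
of such an extension satisfy $(S_2)$, so they coincide with their modules of
sections over $Z^\circ$. Hence $\Ext^1_{\mathcal O_0}(E,E)=0$.

Since $f_\e\equiv f\pmod{\e^e}$, the quotient $F/\e^eF$ is an
$\mathcal O_0$-module, and the powers of $\e$ filter it by copies of $E$. The
isomorphism $E\to\overline F$ therefore lifts to a homomorphism $E\to F/\e^eF$,
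which we may take of degree $0$. The induced map $E\otimes R_e\to F/\e^eF$ is
surjective by Nakayama's lemma. It is bijective because the two sides have the
same length in each degree.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}

It remains to prove part 2. If $A$ involves variables other than those of $P$, we
set them equal to zero. Let $F$ be given by Proposition \ref{limit}.

The complex \eqref{eq:res}, tensored with $R_e$, resolves $F/\e^eF$. Since $F$ is
flat over $R$, this resolution lifts to a graded free resolution of $F$. Indeed,
lifts of the generators generate $F$ by Nakayama's lemma, the kernel is again
flat and reduces to the kernel modulo $\e^e$, and we repeat. We obtain
\[
0\to P_R(-d-1)\xrightarrow{\ (\tilde\sigma,\,-t)\ }P_R(-1)^n\oplus P_R(-d-1)
\xrightarrow{\ \binom{A'}{\tilde Q}\ }P_R^n\to F\to0,
\]
where $t\in R$ for reasons of degree, and
\begin{equation}\label{eq:lift}
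\tilde\sigma A'=t\,\tilde Q,\qquad
(\tilde\sigma,\ t,\ A',\ \tilde Q)\equiv\bigl((\sigma,0),\ 0,\ A_0,\ \widehat Q\bigr)
\pmod{\e^e}.
\end{equation}

As $d+1\ge2$, the rows of $A'$ are a basis of the linear relations among a basis
of the degree $0$ part of $F\otimes K$. The same is true of the rows of $A$, so
$A=UA'V$ with $U,V\in GL_n(K)$. In particular $\det A'\ne0$, and so $t\ne0$. Put
$s=\val t\ge e$.

By \eqref{eq:lift}, $\tilde\sigma_1\det A'$ is $t$ times a determinant that
reduces modulo $\e$ to $\det A_0^{(1)}\ne0$. Hence $\val\det A'=s$. Lemmas
\ref{valuation} and \ref{semistable} now give
\begin{equation}\label{eq:qs}
q=\val\det A\ge\val\det A'=s .
\end{equation}

The last $r$ rows of $A'$ are congruent to $Y$ modulo $\e^e$. Setting them equal
to zero is therefore an invertible linear system over $R$ in the entries of $Y$.
Its solution is $Y=y(x)$, where $y$ is a linear matrix over $S\otimes R$ that is
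divisible by $\e^e$. Substitute $Y=y(x)$ in \eqref{eq:lift}. Let $\sigma'$ consist
of the first $j$ entries of $\tilde\sigma$ and let $M'$ be the upper left
$j\times\ell$ block of $A'$, after this substitution. The first $\ell$ columns of
the identity read
\[
\sigma'M'=t\,(Q+O(\e)),\qquad\text{with}\quad
(\sigma',M')\equiv(\sigma,M)\pmod{\e^e}.
\]
Modulo $\e^s$, this is a jet of length $s$ that is constant modulo $\e^e$. It is
obstructed, since $Q\notin\mathcal B$. Definition \ref{obstr}(b) forces
$s\ge Ne$, and \eqref{eq:qs} concludes the proof.\qed

\section{A linear system of obstruction order $2^k$}\label{sec:system}

We now construct the pairs to which Theorem \ref{transfer} will be applied.

\begin{thm}\label{system}
For every $k\ge1$ there is an admissible pair of obstruction order $2^k$ with
\[
d=2,\qquad m=39k+36,\qquad j=240k+148,\qquad \ell=4056k+1746 .
\]
\end{thm}

The entries of $\sigma$ will be quadrics that record a configuration of linear
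subspaces. We show that deforming the pair amounts to deforming the
configuration, and that the latter is governed by the equation
$\lambda^{2^k}=0$.

\subsection{Construction of the pair}

Consider the set of $3k+4$ symbols
\[
\mathcal P=\{o,h,v,u\}\cup\{p_i,p_i',p_i'' : 0\le i<k\}.
\]
Given a parameter $\lambda$, put $\lambda_i=\lambda^{2^i}$ and assign vectors to
these symbols as follows:
\begin{equation}\label{eq:points}
\begin{gathered}
o=(1,0,0),\quad h=(0,1,0),\quad v=(0,0,1),\quad u=(1,1,1),\\
p_i=(1,\lambda_i,\lambda_i),\quad p_i'=(1,1,\lambda_i),\quad
p_i''=(1,\lambda_i,\lambda_i^2).
\end{gathered}
\end{equation}
We call \emph{constraints} the set $\{o,h,v,u\}$ and the $6k$ sets
\begin{equation}\label{eq:constraints}
\begin{gathered}
\{o,u,p_i\},\quad\{v,u,p_i'\},\quad\{h,p_i,p_i'\},\\
\{v,p_i,p_i''\},\quad\{o,p_i',p_i''\},\quad\{h,p_i'',p_{i+1}\}
\end{gathered}
\qquad(0\le i<k),
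\end{equation}
where $p_k$ stands for the symbol $o$. At $\lambda=0$, the last vector of each
constraint lies in the span of the preceding ones, and these are linearly
independent. It is harmless that different symbols have the same vector at
$\lambda=0$.

Let $G_\emptyset$ be a vector space of dimension $4$, and put
$G=G_\emptyset\oplus\bigoplus_{p\in\mathcal P}\C g_p$. For
$\tau\subset\mathcal P$ let $G_\tau=G_\emptyset\oplus\langle g_p:p\in\tau\rangle$.
Let $G_*$ be the kernel of the map $G\to\C^3$ that kills $G_\emptyset$ and sends
each $g_p$ to its vector \eqref{eq:points} at $\lambda=0$. Our index set
$\mathcal A$ consists of $\emptyset$, the singletons, the constraints and the
symbol $*$. Thus
\[
|\mathcal A|=9k+7,\qquad \sum_{a\in\mathcal A}\dim G_a=60k+37 .
\]
The following pairs of indices are called \emph{linked}:
\begin{itemize}
\item the $9k+6$ pairs $(\emptyset,b)$ with $b\ne\emptyset$;
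\item the $18k+4$ pairs $(\{p\},\tau)$ with $\tau$ a constraint and $p\in\tau$;
\item the $6k+1$ pairs $(\tau,*)$ with $\tau$ a constraint.
\end{itemize}
The intersection $G_a\cap G_b$ has dimension $4$ in the first case and $5$ in the
other two. For each $a$, fix a vector $w_a\in G_a$ that lies in no $G_b$ with
$G_a\not\subset G_b$.

For each $a\in\mathcal A$ take four new variables, called \emph{labels}, spanning
a space $X_a$. Put $X=\bigoplus X_a$ and $S=\Sym(G\oplus X)$. The number of
variables is $(3k+8)+4(9k+7)=39k+36$. Let $I\subset S$ be the ideal generated by
\[
I_2=\bigoplus_{a\in\mathcal A}X_a\cdot G_a .
\]
The entries of $\sigma$ are the products $xg$, where $x$ is a label in $X_a$ and
$g$ runs through a basis of $G_a$. They form a basis of $I_2$, so
$j=4(60k+37)$.

We identify a column of $j$ linear forms with an element of $S_1\otimes I_2$, and
write $l[xg]$ for $l\otimes xg$. Multiplication by $\sigma$ sends $l[xg]$ to
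$lxg$. The columns of $M$ are the following linear syzygies, where $x,x'$ denote
labels:
\begin{enumerate}
\item[(C1)] $x'[xg]-x[x'g]$, for each unordered pair $x\ne x'$ in $X_a$ and $g$ in
the basis of $G_a$;
\item[(C2)] $g'[xg]-g[xg']$, for $x\in X_a$, $g$ in the basis of $G_a$, and $g'$
equal to $w_a$ or to one of the four basis vectors of $G_\emptyset$;
\item[(C3)] $x'[xg]-x[x'g]$, for $(a,b)$ linked, $x\in X_a$, $x'\in X_b$ and $g$
in a basis of $G_a\cap G_b$.
\end{enumerate}
Zero and repeated columns are allowed. The number of columns is
\[
26(60k+37)+64(9k+6)+80(18k+4)+80(6k+1)=4056k+1746 .
\]

\begin{lem}\label{admissible}
The pair $(\sigma,M)$ is admissible.
\end{lem}

\begin{proof}
Consider a point at which some label $x_0\in X_\emptyset$ and some basis vector
$g_0$ of $G_\emptyset$ do not vanish. The excluded points form a set of
codimension $4$. At such a point $\sigma\ne0$. A vector in the left kernel of $M$
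is a linear function $\psi$ on $I_2$, and after subtracting a multiple of
$\sigma$ we may assume $\psi(x_0g_0)=0$. The columns (C1) for $a=\emptyset$ and
(C3) for $(\emptyset,b)$ give $\psi(xg_0)=0$ for every label $x$. The columns
(C2) with $g'=g_0$ then give $\psi=0$. So the left kernel is spanned by $\sigma$.
\end{proof}

\subsection{Deformations of the configuration}

A \emph{configuration of length $q$} is a collection $\mathcal D$ of $R_q$-linear
maps
\[
\xi:X\otimes R_q\to S_1\otimes R_q,\qquad
\gamma_a:G_a\otimes R_q\to S_1\otimes R_q\quad(a\in\mathcal A)
\]
that reduce to the inclusions modulo $\e$. The image $\Gamma_a$ of $\gamma_a$ is
a free direct summand. We say that $\mathcal D$ is \emph{coherent on $(a,b)$} if
every element of $G_a\cap G_b$ is the reduction of an element of
$\Gamma_a\cap\Gamma_b$. When $G_a\subset G_b$, this means
$\Gamma_a\subset\Gamma_b$. We say that $\mathcal D$ is \emph{coherent} if it is
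coherent on all linked pairs. We denote by $\sigma_{\mathcal D}$ the row vector
with entries $\xi(x)\gamma_a(g)$.

If $\mathcal D$ is coherent and $\hat g_p\in\Gamma_{\{p\}}$ lifts $g_p$, then
Nakayama's lemma gives
\begin{equation}\label{eq:Gamma}
\Gamma_\tau=\Gamma_\emptyset\oplus\langle\hat g_p:p\in\tau\rangle
\quad\text{for all }\tau\in\mathcal A\setminus\{*\},\qquad
\Gamma_\emptyset\subset\Gamma_* .
\end{equation}

\begin{lem}\label{parameter}
A coherent configuration $\mathcal D$ of length $q$ determines an element
$\lambda(\mathcal D)\in\e R_q$ with $\lambda(\mathcal D)^{2^k}=0$. This element
is compatible with reduction, and is zero for the constant configuration. If
$\tilde\lambda\in R_{q+1}$ lifts $\lambda(\mathcal D)$ and
$\tilde\lambda^{2^k}=0$, then $\mathcal D$ lifts to a coherent configuration of
length $q+1$ with parameter $\tilde\lambda$.
\end{lem}

\begin{proof}
Let $\pi$ be the projection of $S_1\otimes R_q$ onto its quotient by $\Gamma_*$,
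which is a free module. Given \eqref{eq:Gamma}, coherence on $(\tau,*)$ means that
the last of the vectors $\pi(\hat g_p)$, $p\in\tau$, is an $R_q$-linear
combination of the preceding ones.

The vectors attached to $o,h,v$ are part of a basis. The vector of $u$ is a
combination of them with unit coefficients. After rescaling, these four vectors
have the coordinates \eqref{eq:points}. By the constraint $\{o,u,p_0\}$, the
vector of $p_0$ is a unit times $(1,\lambda,\lambda)$ for a unique
$\lambda\in\e R_q$. This element $\lambda=\lambda(\mathcal D)$ depends only on
the modules $\Gamma_a$.

Suppose that $p_i=(1,\lambda_i,\lambda_i)$ up to a unit. The second and third
constraints in \eqref{eq:constraints} give $p_i'=(1,1,\lambda_i)$, and the fourth
and fifth give $p_i''=(1,\lambda_i,\lambda_i^2)$, again up to units. If $i<k-1$,
the sixth constraint and $\{o,u,p_{i+1}\}$ give
$p_{i+1}=(1,\lambda_i^2,\lambda_i^2)$. If $i=k-1$, the sixth constraint says that
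$o$ lies in the span of $h$ and $p''_{k-1}$, that is, $\lambda^{2^k}=0$.
Conversely, the vectors \eqref{eq:points} satisfy all the constraints whenever
$\lambda^{2^k}=0$.

To lift $\mathcal D$, lift $\xi$, $\Gamma_\emptyset$ and the $\hat g_p$
arbitrarily, and define the lifts of the $\Gamma_\tau$ by \eqref{eq:Gamma}. Lift
the target of $\pi$ to a free $R_{q+1}$-module, and lift the three coordinate
vectors and the units above. A basis of $\Gamma_\emptyset$, the $\hat g_p$ and the
labels form a basis of $S_1\otimes R_q$. Define a lift of $\pi$ on the lifted
basis: by zero on the first group, by \eqref{eq:points} with parameter
$\tilde\lambda$ and the lifted units on the second, and by arbitrary lifts on the
third. Its kernel lifts $\Gamma_*$. Finally, lift each $\gamma_a$ to an
isomorphism onto the lift of $\Gamma_a$.
\end{proof}

\subsection{Linear syzygies}

The ideal $I$ is homogeneous for the grading of $S$ by monomials in the labels.
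For such a monomial $\nu$, let $G(\nu)$ be the sum of the spaces $G_a$ such that
$\nu$ involves a label of $X_a$. Then
\begin{equation}\label{eq:grading}
S/I=\bigoplus_\nu\ \nu\cdot\Sym\bigl(G/G(\nu)\bigr).
\end{equation}

Let $\mathcal D$ be a configuration. For labels $x,x'\in X_a$ and $g,g'\in G_a$,
the columns
\begin{equation}\label{eq:syz1}
\xi(x')[xg]-\xi(x)[x'g],\qquad \gamma_a(g')[xg]-\gamma_a(g)[xg']
\end{equation}
are killed by $\sigma_{\mathcal D}$. Suppose that $\mathcal D$ is coherent on
$(a,b)$, $a\ne b$. For $g\in G_a\cap G_b$ choose lifts $g^a\in G_a\otimes R_q$ and
$g^b\in G_b\otimes R_q$ with $\gamma_a(g^a)=\gamma_b(g^b)$. Then
$\sigma_{\mathcal D}$ also kills
\begin{equation}\label{eq:syz2}
\xi(x')[xg^a]-\xi(x)[x'g^b]\qquad(x\in X_a,\ x'\in X_b).
\end{equation}
We call \eqref{eq:syz1} and \eqref{eq:syz2} the \emph{standard syzygies}.

\begin{lem}\label{syzygies}
A coherent configuration $\mathcal D$ is coherent on all pairs. For any choice of
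the lifts $g^a,g^b$, the standard syzygies generate the $R_q$-module of linear
syzygies of $\sigma_{\mathcal D}$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:Gamma}, together with
$G_\tau\cap G_{\tau'}=G_{\tau\cap\tau'}$ and $G_{\{p\}}\cap G_*=G_\emptyset$.

For the second, suppose first that $q=1$, and split a syzygy according to
monomials in the labels. The component of a single label $x\in X_a$ lies in the
kernel of $G\otimes G_a\to\Sym^2G$, which is $\bigwedge^2G_a$. The component of
$x^2$ is zero. The component of $xx'$, with $x\ne x'$, $x\in X_a$ and
$x'\in X_b$, has the form $x'[xg]+x[x'g']$ with $g+g'=0$, so that
$g\in G_a\cap G_b$. All of these are combinations of standard syzygies.

For general $q$, the coefficient of the lowest power of $\e$ in a syzygy of
$\sigma_{\mathcal D}$ is a syzygy of $\sigma$. We remove it by subtracting a
combination of standard syzygies, and repeat.
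\end{proof}

For a linear map $\varphi:I_2\to S_2$ and a column $c=\sum l_i[s_i]$, write
$\varphi(c)=\sum l_i\varphi(s_i)$.

\begin{lem}\label{tangent}
Suppose that $\varphi(c)\in I$ for all columns $c$ of type
\textup{(C1)} or \textup{(C2)}. Then there are linear maps $\kappa:X\to S_1$ and
$\theta_a:G_a\to S_1$ such that
\[
\varphi(xg)\equiv\kappa(x)\,g+x\,\theta_a(g)\pmod I
\qquad(x\in X_a,\ g\in G_a).
\]
\end{lem}

\begin{proof}
Fix $a$. The ideal $J=I+(G_a)$ is generated by polynomials that do not involve
the labels of $X_a$, so these labels form a regular sequence on $S/J$. By (C1),
$x'\varphi(xg)\equiv x\varphi(x'g)$ modulo $J$. Exactness of the Koszul complex
gives a linear map $\theta_a:G_a\to S_1$ with
$\varphi(xg)\equiv x\theta_a(g)\pmod J$ for all $x\in X_a$.

Fix a label $x\in X_a$ and put $\rho(g)=\varphi(xg)-x\theta_a(g)\in J_2$. We must
find $\kappa(x)$ such that $\rho(g)\equiv\kappa(x)g\pmod I$. By
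\eqref{eq:grading} we can write
\[
\rho(g)\equiv\rho_0(g)+\sum_{y}y\,\rho_y(g)\pmod I,
\]
where $y$ runs over all labels, $\rho_0(g)\in\Sym^2G$, and
$\rho_y(g)\in(G_a+G_b)/G_b$ if $y\in X_b$. Since $xG_a\subset I$, the columns
(C2) give $g'\rho(g)\equiv g\rho(g')\pmod I$ for all $g\in G_a$ and all
$g'\in G_\emptyset\cup\{w_a\}$. We examine the components of this relation.

The component without labels is $g'\rho_0(g)=g\rho_0(g')$ in $\Sym G$. Taking
independent $g,g'\in G_\emptyset$ shows that $\rho_0(g')=\kappa_0g'$ with
$\kappa_0\in G$. Then $\rho_0(g)=\kappa_0g$ for all $g\in G_a$.

Now let $y\in X_b$, and denote classes modulo $G_b$ by a bar. If
$G_a\subset G_b$, then $\rho_y=0$ and we put $c_y=0$. Otherwise
$\bar w_a\ne0$, and
\[
\bar w_a\,\rho_y(g)=\bar g\,\rho_y(w_a)\quad\text{in }\Sym(G/G_b).
\]
We claim that $\rho_y(w_a)=c_y\bar w_a$ for a scalar $c_y$. This is automatic if
$(G_a+G_b)/G_b$ has dimension one. Otherwise it follows by taking $\bar g$
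independent of $\bar w_a$. Hence $\rho_y(g)=c_y\bar g$ for all $g$, and
$\kappa(x)=\kappa_0+\sum c_yy$ has the required property.
\end{proof}

\subsection{From jets to configurations}

We say that a jet $(\sigma',M')$ of length $q$ \emph{comes from} a coherent
configuration $\mathcal D$ if $\sigma'=\sigma_{\mathcal D}\,C$ for some
$C\in GL_j(R_q)$ congruent to the identity modulo $\e$.

\begin{prop}\label{step}
Let $(\sigma',M')$ be a jet of length $q+1$ whose reduction modulo $\e^q$ comes
from a coherent configuration $\mathcal D$. Then $(\sigma',M')$ comes from a
coherent configuration that lifts $\mathcal D$.
\end{prop}

\begin{proof}
Lift $C$ to $R_{q+1}$ and replace the jet with $(\sigma'C^{-1},CM')$. We may then
assume $\sigma'\equiv\sigma_{\mathcal D}\pmod{\e^q}$. Choose an arbitrary lift
$\tilde{\mathcal D}=(\tilde\xi,\tilde\gamma_a)$ of length $q+1$, not necessarily
coherent. Then
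\[
\sigma'=\sigma_{\tilde{\mathcal D}}+\e^q\varphi
\]
for a linear map $\varphi:I_2\to S_2$. Lift the elements $g^a,g^b$ as well, and
write
\[
\tilde\gamma_a(g^a)-\tilde\gamma_b(g^b)=\e^q\,\omega_{ab}(g),\qquad
\omega_{ab}(g)\in S_1 .
\]
The formulas \eqref{eq:syz1} and \eqref{eq:syz2} for $\tilde{\mathcal D}$ define
lifts of the standard syzygies. Multiplication by $\sigma_{\tilde{\mathcal D}}$
sends the former to $0$ and the latter to $\e^qxx'\omega_{ab}(g)$.

Let $c$ be a column of $M$, and $c'$ the corresponding column of $M'$. By Lemma
\ref{syzygies},
\[
c'=\tilde c+\e\,c''+\e^q\mu,
\]
where $\tilde c$ is the lifted standard syzygy that reduces to $c$, the column
$c''$ is a combination of lifted standard syzygies, and $\mu\in S_1\otimes I_2$.
Note that $\e\,\sigma'c''=0$ over $R_{q+1}$ and that $\sigma\mu\in I$. For $c$ of
type (C1) or (C2), the equation $\sigma'c'=0$ thus gives $\varphi(c)\in I$. Let
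$\kappa$ and $\theta_a$ be given by Lemma \ref{tangent}.

For $c$ of type (C3), the same equation gives
$xx'\omega_{ab}(g)+\varphi(c)\in I$. Since $xg$ and $x'g$ lie in $I$, this reads
\[
xx'\bigl(\omega_{ab}(g)+\theta_a(g)-\theta_b(g)\bigr)\in I .
\]
By \eqref{eq:grading}, it follows that
\begin{equation}\label{eq:link}
\omega_{ab}(g)+\theta_a(g)-\theta_b(g)\in G_a+G_b .
\end{equation}

Replace $\tilde\xi$ with $\tilde\xi+\e^q\kappa$ and $\tilde\gamma_a$ with
$\tilde\gamma_a+\e^q\theta_a$. For a linked pair, the new $\omega_{ab}(g)$ is the
element \eqref{eq:link}. It can be made zero by adding to $g^a$ and $g^b$ elements
of $\e^qG_a$ and $\e^qG_b$. So the new configuration is coherent. The new
$\varphi$ takes values in $I_2$, which is the span of the entries of $\sigma$.
Hence the jet comes from this configuration.
\end{proof}

\subsection{Proof of Theorem \ref{system}}

The pair is admissible by Lemma \ref{admissible}. Put $N=2^k$. We check the two
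conditions of Definition \ref{obstr}.

(a) Applying Lemma \ref{parameter} repeatedly, starting from length $1$, we obtain
a coherent configuration $\mathcal D$ of length $N$ with
$\lambda(\mathcal D)=\e$. The standard syzygies lift the columns of $M$, so there
is a jet $(\sigma_{\mathcal D},M')$ of length $N$. If it extended, Proposition
\ref{step} would give a coherent lift of $\mathcal D$ of length $N+1$. Its
parameter would satisfy $\tilde\lambda\equiv\e\pmod{\e^N}$ and
$\tilde\lambda^N=0$. But $N\ge2$, so $\tilde\lambda^N=\e^N\ne0$ in $R_{N+1}$.
Hence the jet is obstructed.

(b) Let $(\sigma',M')$ be a jet of length $q$ that is constant modulo $\e^e$,
with $e\le q<Ne$. Modulo $\e^e$ it comes from the constant configuration. By
Proposition \ref{step} and induction, $\sigma'=\sigma_{\mathcal D}C$ for a
coherent configuration $\mathcal D$ of length $q$ that is constant modulo $\e^e$.
Thus $\lambda(\mathcal D)\in\e^eR_q$. Choose a lift
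$\tilde\lambda\in\e^eR_{q+1}$. Since $Ne\ge q+1$, we have $\tilde\lambda^N=0$, so
$\mathcal D$ has a coherent lift $\tilde{\mathcal D}$ by Lemma \ref{parameter}.

By Lemma \ref{syzygies}, the columns of $CM'$ are combinations of the reductions
of the standard syzygies of $\tilde{\mathcal D}$. They therefore lift to syzygies
of $\sigma_{\tilde{\mathcal D}}$. Lifting $C$ arbitrarily, we obtain an extension
of the jet.\qed

\section{Proof of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
Take the pair of Theorem \ref{system}. For $n\ge6000k$ we have $n\ge\ell+4$ and
$n\ge j+2$. Also $m\le jn$, so that $m+(n-j)n\le n^2$. The form $f$ of Theorem
\ref{transfer} can thus be viewed as a form in $n^2$ variables. By part 1 of that
theorem, it lies in $\Omega_n$ and has order at most $2^k$. Part 2 gives the
inequality $q\ge2^ke$, and the case $e=1$ shows that $\ord(f)=2^k$.
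\end{proof}

\begin{proof}[Proof of Corollary \ref{size}]
Put $N=2^k$. For small real $\e>0$, the matrix $\e^{-N/n}A_\e$ has norm
$O(\e^{-N/n})$ and determinant $f+O(\e)$. This gives the upper bound.

For the lower bound we may use Euclidean norms. The minimum is attained, and by
semialgebraic choice there is a semialgebraic function $\delta\mapsto A(\delta)$
realizing it. Near $0^+$ this function has a convergent Puiseux expansion
\cite{BCR}. So for some $e\ge1$ and some integer $p$ we have
$A(\e^e)=\e^{-p}A'(\e)$, where $A'$ is a convergent power series with
$A'(0)\ne0$. Then $\det A'=\e^{pn}(f+O(\e^e))$, and Theorem \ref{main} gives
$pn\ge Ne$. Hence $\|A(\delta)\|\ge c_1\delta^{-p/e}\ge c_1\delta^{-N/n}$ for
small $\delta$.
\end{proof}

\begin{rmk}
The lower bounds also hold for $n\times n$ matrices with affine linear entries,
the usual model for border determinantal complexity. Indeed, the degree $n$ part
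of the determinant of such a matrix is the determinant of its linear part.
\end{rmk}

\begin{rmk}\label{scope}
As in the question of \cite{BLMW}, the approximating matrices have size exactly
$n$. By \eqref{eq:f}, our form $f$ is the quotient by a quadric of an $n\times n$
determinant whose entries have degree at most $3$. By elimination of divisions
\cite{KK}, it has an exact determinantal representation of polynomial size. So
these forms do not decide whether $\VP=\overline{\VP}$. They show that a proof of
equality by bounding the order of approximation would have to enlarge the
matrices first.
\end{rmk}

\end{document}
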